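\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\ncut}{\overline{\operatorname{cut}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\env}[1]{\langle #1\rangle}

\begin{document}

\title{Right convergence of graph sequences without microcanonical constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

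\begin{abstract}
Dense graphs converge in the cut distance exactly when their microcanonical free energies converge, while ordinary free energies are known to carry less information. We determine precisely what they carry. Two graphons have the same free energies for all finite spin systems if and only if both are completely positive extensions of one kernel, their core. The core is unique, and it is the least element of its class in the structuredness order. Such least elements exist for graph limits of every density.

The missing information is restored by interactions between next-nearest neighbours. For graph sequences without sparse cuts, of any density, the ground state energies of such models converge if and only if the sequence is action convergent. This gives cut distance convergence for dense graphs and local-global convergence for bounded degree expanders.

Finally, we characterize the limits of maximum multiway cuts of arbitrary graph sequences by three axioms, and we show that these limits form the Poulsen simplex.
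\end{abstract}

\maketitle

\section{Introduction}

The limit theory of dense graphs is due to Borgs, Chayes, Lov\'asz, S\'os, Szegedy and Vesztergombi \cite{LS,BCLSV1,BCLSV2}. Its limit objects are \emph{graphons}, that is, symmetric measurable functions $W\colon\Omega^2\to[0,1]$ on a probability space $(\Omega,\nu)$. Graphs $G_n$ converge to $W$ in the cut distance $\delta_\square$ exactly when the homomorphism density $t(\Gamma,G_n)$ tends to $t(\Gamma,W)$ for every fixed graph $\Gamma$. This is convergence from the left.

Convergence from the right concerns weighted homomorphisms from $G_n$ to a fixed target, or in other words partition functions. Let $G$ be a graph on $n$ vertices and let $J$ be a real symmetric $q\times q$ matrix. For $\sigma\colon V(G)\to[q]$ put $H_J(\sigma)=\sum_{(u,v)}J_{\sigma(u)\sigma(v)}$, the sum being over ordered pairs of adjacent vertices. The \emph{free energy}\footnote{Our signs are opposite to those used in physics, so that all energies are maximized.} and the \emph{maximum multiway cut} are
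\[
F(G,J)=\frac1n\log\sum_\sigma\exp\bigl(H_J(\sigma)/n\bigr)\quad\text{and}\quad \cut(G,J)=\frac1{n^2}\max_\sigma H_J(\sigma)\;.
\]
Their graphon counterparts are
\begin{align}
F(W,J)&=\sup_f\left\{\int\Ent(f)\dd\nu+\int W(x,y)\,\langle f(x),Jf(y)\rangle\dd\nu^{\otimes2}\right\},\label{eq:F}\\
\cut(W,J)&=\sup_f\int W(x,y)\,\langle f(x),Jf(y)\rangle\dd\nu^{\otimes2}\;.\label{eq:cut}
\end{align}
Here $f$ ranges over measurable maps from $\Omega$ to the simplex $\Delta_q$ of probability vectors, and $\Ent(a)=-\sum_ia_i\log a_i$. The \emph{microcanonical} free energy is obtained by summing only over those $\sigma$ whose colour classes have prescribed proportions. The two sides are linked by the following theorem of Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi.

\begin{thm}[\cite{BCLSV2}]\label{thm:BCLSV}
Let $G_1,G_2,\ldots$ be graphs whose orders tend to infinity.
\begin{enumerate}[label=(\alph*)]
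\item The sequence converges in the cut distance if and only if all its microcanonical free energies converge.
\item\label{it:cont} If it converges to a graphon $W$, then $F(G_n,J)\to F(W,J)$ and $\cut(G_n,J)\to\cut(W,J)$ for every $J$.
\end{enumerate}
\end{thm}

The converse of \ref{it:cont} fails; see \cite{BCLSV2} and \cite[Section 3]{BCCZ}. For instance, two disjoint cliques of equal size have asymptotically the same free energies as a random graph of density $\frac12$. So the plain partition functions define a coarser limit theory. On the left, one knows the limit objects and the functions $t(\cdot,W)$ which they produce \cite{LS}, and one knows when two objects represent the same limit \cite{BCL}. The purpose of this paper is to answer these questions on the right.

\subsection{Overview of the results}

Our main result, Theorem~\ref{thm:main}, is a uniqueness theorem for free energies. We introduce an operation, \emph{completely positive extension}, which refines a graphon without changing any of its free energies, and we prove that this is the only source of ambiguity. Every graphon $W$ has a unique \emph{core}, and the graphons with the same free energies as $W$ are exactly those which are completely positive extensions of this core. Hence a sequence of dense graphs has convergent free energies if and only if all its accumulation points have the same core. The theorem holds for all nonnegative integrable kernels, so it also covers the sparse limits of \cite{BCCZ}. Corollary~\ref{cor:cuts} gives the corresponding classification for maximum multiway cuts.

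The proof starts from the weak* approach of Dole\v{z}al, Greb\'ik, Hladk\'y, Rocha and Rozho\v{n} \cite{DGHRR}. They encode a graphon by its \emph{envelope}, the weak* closure of its rearrangements, and they order graphons by inclusion of envelopes. Once the vertex measure is allowed to vary, free energies see precisely the closed convex hull of the envelope. We find the core as an extreme point of this hull. This step needs no absolute continuity, and so it applies to limits of arbitrarily sparse graphs (Theorem~\ref{thm:core}). On the way we answer Problem~4.4 of \cite{DGHRR} (Proposition~\ref{prop:problem}).

Next we ask what must be added to recover the whole limit. Prescribing the sizes of the colour classes is a global constraint. Theorem~\ref{thm:range2} shows that a local modification is enough: one lets spins interact also along paths of length two. For sequences without sparse cuts, convergence of the resulting ground state energies is equivalent to the action convergence of Backhausz and Szegedy \cite{BS}. This holds for dense graphs, for bounded degree graphs, and at all densities in between.

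Lastly, Theorem~\ref{thm:simplex} describes all functions of $J$ which are limits of maximum multiway cuts, normalized by the number of edges. They form a Choquet simplex with dense extreme points. In particular, every such limit is an average of indecomposable ones in exactly one way.

\section{Preliminaries}

\subsection{General notation}

All measurable spaces are standard Borel. Each such space carries a compact metric that generates its Borel sets, and we fix one whenever no topology is given. The letter $Z$ always denotes a nonempty compact metric space.

A \emph{channel} $T\colon\Omega\to Z$ is a Borel family of probability measures $T(x)$ on $Z$, indexed by $x\in\Omega$. Borel maps are special channels, and a channel to $[q]$ is the same as a Borel map to $\Delta_q$. We write $T^*\varphi(x)=\int\varphi\dd T(x)$ and $T_*\nu=\int T(x)\dd\nu(x)$. The composition $TS$ means that $S$ is applied first.

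\subsection{Kernels and networks}

A \emph{kernel} is a symmetric nonnegative integrable function $W$ on the square of a probability space $(\Omega_W,\nu_W)$, which may have atoms. Formulas \eqref{eq:F} and \eqref{eq:cut} make sense for kernels. An \emph{isomorphism} of kernels is a measure preserving Borel bijection between conull sets which carries one kernel to the other almost everywhere. A kernel is \emph{twin-free} if the map $x\mapsto W(x,\cdot)\in L^1(\nu_W)$ is injective on a conull set.

A \emph{network} $X$ on $\Omega$ consists of a finite \emph{vertex measure} $\nu_X$ on $\Omega$ and a finite symmetric \emph{edge measure} $\eta_X$ on $\Omega^2$. We regard a kernel $W$ as the network with edge measure $W\nu_W^{\otimes2}$. The \emph{image} of $X$ under a channel $T$ is the network $T_*X$ with measures
\[
T_*\nu_X\quad\text{and}\quad\int T(x)\otimes T(y)\dd\eta_X(x,y)\;.
\]
Measures on a square were introduced as limits of sparse graphs by Kunszenti-Kov\'acs, Lov\'asz and Szegedy \cite{KLS}. The formalism of pairs of measures and channels is that of Dole\v{z}al and Kubi\'s \cite{DK}.

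An image of a kernel is a kernel. Indeed, if $(x,z)$ and $(x',z')$ are independent with law $\nu_W(\mathrm dx)\,T(x,\mathrm dz)$, then $U=T_*W$ is given by
\begin{equation}\label{eq:condexp}
U(z,z')=\EXP\left[W(x,x')\mid z,z'\right].
\end{equation}

\subsection{The weak* topology and extreme points}

We equip networks on $Z$ with the weak* topology of measures. Networks of bounded total mass then form a compact metrizable convex set. Any identity $X=\int Y\dd P(Y)$ extends from continuous to bounded Borel test functions by the monotone class theorem. In particular, it is preserved by taking images under a fixed channel. We use the following classical results of Krein, Milman and Bauer; see \cite[Section 1]{Phelps}.

\begin{fact}\label{fact:KM}
Let $K$ be a nonempty compact convex subset of a Hausdorff locally convex space. Then $K$ has an extreme point. If $K$ is the closed convex hull of a compact set $A$, then all its extreme points lie in $A$. A Radon probability measure on $K$ whose barycentre is an extreme point is a Dirac measure.
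\end{fact}

\subsection{Auxiliary results about kernels}

\begin{lem}\label{lem:compact}
Let $W$ be a kernel. The channels $\Omega_W\to Z$, taken modulo null sets, form a compact metrizable space on which $T\mapsto T_*W$ is continuous. Consequently, the images of $W$ on $Z$ form a compact set, and each element of its closed convex hull equals $\int T_*W\dd P(T)$ for some Borel probability measure $P$.
\end{lem}

\begin{proof}
By disintegration, channels correspond to probability measures on $\Omega_W\times Z$ with first marginal $\nu_W$. These form a compact metrizable space. Continuous functions are dense in $L^1(\nu_W)$, so $T_n\to T$ implies $T_n^*\varphi\to T^*\varphi$ weak* in $L^\infty(\nu_W)$ for each $\varphi\in C(Z)$. Approximating $W$ in $L^1$ by finite sums of products, we get
\[
\int W(x,y)\,T_n^*\varphi(x)\,T_n^*\psi(y)\dd\nu_W^{\otimes2}\longrightarrow\int W(x,y)\,T^*\varphi(x)\,T^*\psi(y)\dd\nu_W^{\otimes2}
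\]
for $\varphi,\psi\in C(Z)$. This proves continuity. The networks $\int T_*W\dd P(T)$ therefore form a compact convex set, and it contains all the images.
\end{proof}

The next two lemmas are familiar from the uniqueness theory of graphons \cite{BCL,Janson}. We include the short proofs.

\begin{lem}\label{lem:twin}
For every kernel $W$ there are a twin-free kernel $W_0$ and a measure preserving map $r\colon\Omega_W\to\Omega_{W_0}$ such that $W(x,y)=W_0(r(x),r(y))$ almost everywhere.
\end{lem}

\begin{proof}
Let $r(x)=W(x,\cdot)$. This is a Borel map to the separable space $L^1(\nu_W)$, defined almost everywhere, and we equip this space with $r_*\nu_W$. Taking the conditional expectation given $r$ in the first variable leaves $W$ unchanged. By symmetry the same holds in the second variable. So $W(x,y)=W_0(r(x),r(y))$ for some kernel $W_0$. For almost every $x$, the row of $W_0$ at the point $r(x)$, composed with $r$, equals $r(x)$. Thus $W_0$ is twin-free.
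\end{proof}

\begin{lem}\label{lem:rigid}
Suppose that $U$ and $W$ are twin-free kernels, that $U=T_*W$, and that $W$ is an image of $U$. Then $T$ agrees almost everywhere with an isomorphism.
\end{lem}

\begin{proof}
Let $\phi(t)=\sqrt{1+t^2}$. By \eqref{eq:condexp} and Jensen's inequality, applied in both directions, $\int\phi(U)=\int\phi(W)<\infty$. Let $\pi$ be the law of $(x,z)$ in \eqref{eq:condexp}. Since $\phi$ is strictly convex, $W(x,x')=U(z,z')$ holds $\pi^{\otimes2}$-almost everywhere. Define $a(x),b(z)\in L^1(\pi)$ by $a(x)(x',z')=W(x,x')$ and $b(z)(x',z')=U(z,z')$. The Borel maps $a$ and $b$ are injective on conull sets, so they have Borel inverses on the images of these sets. Further, $a(x)=b(z)$ for $\pi$-almost all $(x,z)$. Hence $T$ is given by $b^{-1}\circ a$, which is an isomorphism.
\end{proof}

\section{Free energies and the cut distance}

\subsection{A first look at completely positive extensions}

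\begin{defn}\label{def:cp}
A kernel $U$ is a \emph{completely positive extension} of a kernel $C$ if there are a Borel map $p\colon\Omega_U\to\Omega_C$ and a random probability measure $\mu$ on $\Omega_U$ such that $p_*\mu=\nu_C$ almost surely, $\EXP\mu=\nu_U$, and
\begin{equation}\label{eq:cp}
U(u,v)\,\nu_U(\mathrm du)\,\nu_U(\mathrm dv)=C(p(u),p(v))\;\EXP\left[\mu(\mathrm du)\,\mu(\mathrm dv)\right].
\end{equation}
\end{defn}

So each point of $C$ is replaced by a fibre. The mass within all the fibres is redistributed at random, and the resulting edge measures are averaged. Every kernel is a completely positive extension of itself.

\begin{example}\label{ex:constant}
Let $C$ be the constant $c$ on a single point. Then \eqref{eq:cp} reads $U\nu_U^{\otimes2}=c\,\EXP[\mu\otimes\mu]$. On a finite space such a matrix is completely positive in the usual sense, which explains the name. If $|g|\le1$ and $\int g\dd\nu=0$, then the measure $\mu=(1\pm g)\nu$ with a fair random sign gives
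\[
U(u,v)=c\,\bigl(1+g(u)g(v)\bigr)\;.
\]
For $c=\frac12$ and $g=\pm1$ we get two disjoint cliques. For $c=\frac12$ and $g=\pm\frac12$ we get a graphon with values $\frac38$ and $\frac58$. So the ambiguity is not merely a matter of connected components.
\end{example}

\begin{example}
Let $U$ be any bipartite kernel with all degrees equal to $d>0$. Let $p$ record the side of a vertex, and let $\mu=\frac12(\delta_u+\delta_v)$, where $(u,v)$ is sampled from the normalized edge measure. This shows that $U$ is a completely positive extension of a single edge of weight $2d$. Here $\mu$ is atomic even if $\nu_U$ is not.
\end{example}

\subsection{Cores of finite structures and cores of kernels}

Carbonnel, Romero and \v{Z}ivn\'y \cite{CRZ} proved that two finite valued structures have the same optimum against all targets if and only if their cores are isomorphic. This is the closest precedent of our main result, and we borrow the word core from there. The underlying duality between optimal values and random maps goes back to Blackwell \cite{Blackwell}; a finite version for two players is due to Lehrer, Rosenberg and Shmaya \cite{LRS}.

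A finite structure can be shrunk until it has the least possible number of points. For a kernel there is no such number to minimize, and a random self-map may replace the vertex measure by a singular one. An extreme point argument will deal with both difficulties.

\subsection{Main results: kernels with the same free energies}

\begin{thm}\label{thm:main}
Let $U$ and $W$ be kernels. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $F(U,J)=F(W,J)$ for all real symmetric matrices $J$ of all sizes,
\item $U$ and $W$ are completely positive extensions of the same kernel.
\end{enumerate}
Furthermore, for each kernel $W$ there is a twin-free kernel $C$ whose completely positive extensions are exactly the kernels with the same free energies as $W$. The kernel $C$ is unique up to isomorphism, and it is least among these kernels in the structuredness order (defined in Section~\ref{sec:hulls}).
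\end{thm}

We call $C$ the \emph{core} of $W$. The core of a graphon is a graphon, by \eqref{eq:condexp}. The core of a constant has one point. So a kernel has the free energies of a constant if and only if it is of the form described at the beginning of Example~\ref{ex:constant}.

\begin{cor}\label{cor:seq}
Let $G_1,G_2,\ldots$ be graphs whose orders tend to infinity. The free energies $F(G_n,J)$ converge for all $J$ if and only if all cut distance accumulation points of the sequence have isomorphic cores. If this common core is $0$-$1$ valued, then the sequence converges to it in the cut distance.
\end{cor}

Maximum multiway cuts depend on the edge measure only. Suppose that $W$ has edge density $e>0$ and degree function $d$. Let $W^\circ$ be the kernel $e^2W(x,y)/(d(x)d(y))$ with respect to the probability measure $(d/e)\nu_W$. It is regular and has the same edge measure as $W$.

\begin{cor}\label{cor:cuts}
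Nonzero kernels $U$ and $W$ satisfy $\cut(U,J)=\cut(W,J)$ for all $J$ if and only if $U^\circ$ and $W^\circ$ have isomorphic cores.
\end{cor}

We can also say which subgraph densities are visible from the right.

\begin{cor}\label{cor:forest}
Let $\Gamma$ be a graph. The free energies of a graphon $W$ always determine $t(\Gamma,W)$ if and only if $\Gamma$ is a forest.
\end{cor}

We prove these statements in Section~\ref{sec:proof}, using the tools of Section~\ref{sec:hulls}.

\section{Convex hulls of envelopes}\label{sec:hulls}

The \emph{envelope} $\env{X}_Z$ of a network $X$ is the closure of the set of its images on $Z$. It is compact, and so is its closed convex hull $K_Z(X)$. The \emph{structuredness order} is defined by writing $X\preceq Y$ if $\env X_Z\subseteq\env Y_Z$ for all $Z$. Proposition~\ref{prop:problem} shows that on graphons this is the order of \cite{DGHRR}.

A \emph{model} on $Z$ is a pair $M=(h,J)$, where $h\in C(Z)$, and $J\in C(Z^2)$ is symmetric. The model is \emph{finite} if $Z$ is. For a network $Y$ on $Z$ and an arbitrary network $X$ we put
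\[
M(Y)=\int h\dd\nu_Y+\int J\dd\eta_Y\quad\text{and}\quad E(X,M)=\sup_TM(T_*X)=\max_{Y\in K_Z(X)}M(Y)\;.
\]
We write $X\le Y$ if $E(X,M)\le E(Y,M)$ for all finite models $M$, and $X\equiv Y$ if $X\le Y\le X$. Clearly $X\preceq Y$ implies $X\le Y$.

\begin{lem}\label{lem:basic}
Let $X$ and $Y$ be networks.
\begin{enumerate}[label=(\alph*)]
\item\label{it:finite} If $\env X_Z\subseteq\env Y_Z$ for all finite $Z$, then $X\preceq Y$.
\item\label{it:hb} We have $X\le Y$ if and only if $K_Z(X)\subseteq K_Z(Y)$ for all $Z$.
\item\label{it:her} If $Y\in\env X_Z$, then $Y\preceq X$. If $Y\in K_Z(X)$, then $Y\le X$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose finite sets $Z_n\subseteq Z$ and Borel maps $r_n\colon Z\to Z_n$ which tend uniformly to the identity. Then $(r_nT)_*X\to T_*X$ for every channel $T$, and \ref{it:finite} follows. We also get $E(X,M)=\lim_nE(X,M|_{Z_n})$. So $X\le Y$ implies $E(X,M)\le E(Y,M)$ for all models. Every continuous linear functional of the two measures comes from a model, so \ref{it:hb} follows from the Hahn--Banach theorem.

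For \ref{it:her}, let $R\colon Z\to\Delta_q$ be Borel. If $R$ is continuous, then $R_*$ is continuous and affine, and it sends images of $X$ to images of $X$. So it maps $\env X_Z$ into $\env X_{[q]}$ and $K_Z(X)$ into $K_{[q]}(X)$. In general, $R$ is a limit of continuous maps $R_n\colon Z\to\Delta_q$ in $L^1$ with respect to the sum of $\nu_Y$ and the marginal of $\eta_Y$. Then $(R_n)_*Y\to R_*Y$. Thus $R_*Y$ lies in $\env X_{[q]}$ in the first case and in $K_{[q]}(X)$ in the second.
\end{proof}

\begin{lem}\label{lem:free}
Kernels $U$ and $W$ satisfy $F(U,J)\le F(W,J)$ for all $J$ if and only if $U\le W$.
\end{lem}

\begin{proof}
Consider the model $M$ on $\Delta_q$ formed by $\Ent$ and $(a,b)\mapsto\langle a,Jb\rangle$. Replacing each measure $T(x)$ by its barycentre preserves the second term of $M(T_*W)$, and by concavity it does not decrease the first. So $F(W,J)=E(W,M)$, and one implication follows from Lemma~\ref{lem:basic}\ref{it:hb}.

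Conversely, let $M=(h,J)$ be a model on $[q]$. Adding a constant, we may assume $h\ge0$. Given $\beta>0$, replace each colour $i$ by $m_i=\lceil e^{\beta h_i}\rceil$ copies. Let $J^\beta$ have the entry $\beta J_{ij}$ between a copy of $i$ and a copy of $j$. Among distributions which give total mass $a_i$ to the copies of $i$, the largest entropy is $\Ent(a)+\sum_ia_i\log m_i$. Since $\beta h_i\le\log m_i\le\beta h_i+\log2$, we obtain
\[
\beta E(W,M)\le F(W,J^\beta)\le\beta E(W,M)+\log(2q)\;.
\]
The same holds for $U$. Divide by $\beta$ and let $\beta\to\infty$.
\end{proof}

\subsection{The structuredness order and conditional expectations}

The last assertion below answers Problem~4.4 of \cite{DGHRR}.

\begin{prop}\label{prop:problem}
For kernels, $U\preceq W$ holds if and only if $U$ is an image of $W$. For graphons on an atomless space $\Omega$, this holds if and only if $U$ is a weak* limit in $L^\infty(\Omega^2)$ of rearrangements of $W$ by measure preserving bijections. In that case there are graphons $U',W'$ and a sub-sigma-algebra $\mathcal A$ such that $\delta_\square(U,U')=\delta_\square(W,W')=0$ and $U'=\EXP[W'\mid\mathcal A\otimes\mathcal A]$.
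\end{prop}

\begin{proof}
If $U\preceq W$, then $U\in\env W_{\Omega_U}$, so $U$ is an image of $W$ by Lemma~\ref{lem:compact}. The converse follows by composing channels. Rearrangements are images, and hence so are their weak* limits, again by Lemma~\ref{lem:compact}.

Suppose that $U=T_*W$. On the atomless space $\Omega\times\Omega$ with the measure $\nu(\mathrm dx)T(x,\mathrm dz)$, let $W'$ be the pull-back of $W$ along the first coordinate and $U'$ the pull-back of $U$ along the second. Pull-backs are at cut distance zero from the originals \cite{Janson}. By \eqref{eq:condexp}, $U'=\EXP[W'\mid\mathcal A\otimes\mathcal A]$, where $\mathcal A$ is generated by the second coordinate. Such a conditional expectation is a weak* limit of rearrangements of $W'$ by \cite[Theorem 4.3]{DGHRR}. This relation passes to graphons at cut distance zero by \cite[Lemma 4.2]{DGHRR}.
\end{proof}

\subsection{$\preceq$-least elements in equivalence classes}

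For a network $X$ on $\Omega$, let $X^\infty$ be the union of continuum many disjoint copies of $X$. Formally, $X^\infty=\int_0^1(\iota_t)_*X\dd t$, where $\iota_t(x)=(x,t)\in\Omega\times[0,1]$. The next theorem says that each class of $\equiv$ is an interval in the structuredness order. It applies to all networks, including singular ones.

\begin{thm}\label{thm:core}
For every network $X$ there are a space $Z$ and an extreme point $C'$ of $K_Z(X)$ such that $C'\equiv X$. A network $Y$ satisfies $Y\equiv X$ if and only if $C'\preceq Y\preceq X^\infty$.
\end{thm}

\begin{proof}
List the finite models with rational entries as $M_1,M_2,\ldots$, where $M_i$ is a model on $[q_i]$. Let $Z=\prod_i[q_i]$, and let $\widetilde M_i$ be the model on $Z$ which applies $M_i$ to the $i$-th coordinate. The maximum of $\widetilde M_i$ on $K_Z(X)$ is $E(X,M_i)$. Therefore
\[
\mathcal F=\left\{Y\in K_Z(X):\widetilde M_i(Y)=E(X,M_i)\text{ for all }i\right\}
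\]
is a compact face of $K_Z(X)$.

To see that $\mathcal F\neq\emptyset$, choose channels $T_{i,n}$ with $M_i((T_{i,n})_*X)\ge E(X,M_i)-\frac1n$, and put $T_n(x)=\bigotimes_iT_{i,n}(x)$. Every accumulation point of the networks $(T_n)_*X$ lies in $\mathcal F$.

Let $C'$ be an extreme point of $\mathcal F$. Since $\mathcal F$ is a face, $C'$ is extreme in $K_Z(X)$. We have $C'\le X$ by Lemma~\ref{lem:basic}\ref{it:her}. The $i$-th projection shows that $E(C',M_i)\ge E(X,M_i)$. As $E$ is continuous in the entries of the model, $C'\equiv X$.

Suppose that $Y\equiv X$. Then $K_Z(Y)=K_Z(X)$ by Lemma~\ref{lem:basic}\ref{it:hb}. So $C'$ is an extreme point of the closed convex hull of $\env Y_Z$. Fact~\ref{fact:KM} gives $C'\in\env Y_Z$, and thus $C'\preceq Y$. Next, the images of $X^\infty$ are averages of images of $X$, and they include all finite convex combinations of these. So $\env{X^\infty}_{Z'}=K_{Z'}(X)$ for every $Z'$. This gives $Y\preceq X^\infty$ and $X^\infty\equiv X$. Conversely, $C'\preceq Y\preceq X^\infty$ implies $X\le Y\le X$.
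\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:free}, two kernels have the same free energies if and only if they are equivalent under $\equiv$. We begin with the easier implication.

\begin{lem}\label{lem:easy}
If $U$ is a completely positive extension of $C$, then $C\preceq U$ and $U\equiv C$.
\end{lem}

\begin{proof}
Let $p$ and $\mu$ be as in Definition~\ref{def:cp}. Since $p_*\mu=\nu_C$, we have $p_*U=C$, so $C\preceq U$. Fix a value of $\mu$ with $p_*\mu=\nu_C$ and disintegrate it over $p$. This gives a channel $\Omega_C\to\Omega_U$. The image of $C$ under this channel has vertex measure $\mu$ and edge measure $C(p(u),p(v))\mu(\mathrm du)\mu(\mathrm dv)$. By definition, $U$ is the average of these images. So $U\in K_{\Omega_U}(C)$, and $U\le C$ by Lemma~\ref{lem:basic}\ref{it:her}.
\end{proof}

The idea for the other implication is to map the core at random into an equivalent kernel, and then back. Extremality forces the composition to be an automorphism.

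\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:core} to $W$ to get an extreme point $C'$ of $K_Z(W)$. By Fact~\ref{fact:KM} and Lemma~\ref{lem:compact}, $C'$ is an image of $W$, so it is a kernel. Let $C$ and $r\colon Z\to\Omega_C$ be given by Lemma~\ref{lem:twin} for $C'$. Let $R\colon\Omega_C\to Z$ be the disintegration of $\nu_{C'}$ over $r$. Then $r_*C'=C$ and $R_*C=C'$. Hence $C\equiv W$, and $C\preceq U$ whenever $U\equiv W$.

\begin{claim*}
Suppose that $C=\int Y\dd Q(Y)$ for a Borel probability measure $Q$ on $\env C_{\Omega_C}$. Then $Y=C$ for $Q$-almost all $Y$.
\end{claim*}

\begin{proof}
By Lemma~\ref{lem:compact}, each $Y$ is an image of $C$. So $Y$ is a kernel, and $R_*Y\in K_Z(C)=K_Z(W)$. The average of the networks $R_*Y$ is the extreme point $R_*C=C'$. By Fact~\ref{fact:KM}, $R_*Y=C'$ almost surely.

The channel $rR$ is the identity outside a $\nu_C$-null Borel set $N$. Since $\nu_C=\int\nu_Y\dd Q(Y)$, we have $\nu_Y(N)=0$ almost surely. For such a kernel $Y$ we get $Y=r_*R_*Y=r_*C'=C$.
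\end{proof}

Let $U\equiv W$ be a kernel. We show that it is a completely positive extension of $C$. By Proposition~\ref{prop:problem}, there is a channel $T\colon\Omega_U\to\Omega_C$ with $T_*U=C$. We also have $U\in K_{\Omega_U}(U)=K_{\Omega_U}(C)$. So Lemma~\ref{lem:compact} gives a probability measure $P$ on channels $S\colon\Omega_C\to\Omega_U$ such that
\begin{equation}\label{eq:mixture}
U=\int S_*C\dd P(S)\;.
\end{equation}
Applying $T_*$ yields $C=\int(TS)_*C\dd P(S)$. By the claim, $(TS)_*C=C$ for almost all $S$. For each such $S$, Lemma~\ref{lem:rigid} says that $TS$ is given by an automorphism $\alpha_S$ of $C$.

If an average of probability measures is a Dirac measure, then almost all of them equal that Dirac measure. Therefore, for almost all $S$,
\begin{equation}\label{eq:dirac}
T(u)=\delta_{\alpha_S(x)}\quad\text{for almost all $(x,u)$ with respect to }\nu_C(\mathrm dx)\,S(x,\mathrm du)\;.
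\end{equation}
Let $p(u)$ be the point which carries $T(u)$ if this is a Dirac measure, and a fixed point of $\Omega_C$ otherwise. The map $p$ is Borel, and it does not depend on $S$.

Put $\mu_S=S_*\nu_C$. By \eqref{eq:dirac} we have $p(u)=\alpha_S(x)$ almost surely, so $p_*\mu_S=\nu_C$. Moreover, if $(x,u)$ and $(y,v)$ are independent pairs as in \eqref{eq:dirac}, then almost surely
\[
C(x,y)=C(\alpha_S(x),\alpha_S(y))=C(p(u),p(v))\;.
\]
Thus the edge measure of $S_*C$ is $C(p(u),p(v))\,\mu_S(\mathrm du)\,\mu_S(\mathrm dv)$. Now \eqref{eq:mixture} says that $p$ and the random measure $\mu_S$ satisfy Definition~\ref{def:cp}.

Together with Lemma~\ref{lem:easy}, this proves everything except uniqueness. Suppose that $C_1$ is another twin-free kernel with the stated property. Then each of $C$ and $C_1$ is a completely positive extension of the other, and hence an image of the other. They are isomorphic by Lemma~\ref{lem:rigid}.
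\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seq}]
Every subsequence has a cut distance accumulation point \cite{LS,BCLSV1}. So by Theorem~\ref{thm:BCLSV}\ref{it:cont}, the free energies converge if and only if all accumulation points have the same free energies. Now use Theorem~\ref{thm:main}.

If $U$ is an accumulation point and $C$ is its core, then $C(p(u),p(v))$ is a conditional expectation of $U(u,v)\in[0,1]$. When $C$ is $0$-$1$ valued, these two functions must agree almost everywhere. Hence $\delta_\square(U,C)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cuts}]
The edge density $e$ is the value of $\cut(W,\cdot)$ at the $1\times1$ matrix $(1)$. The marginal of the edge measure of $W^\circ$ is $e\nu_{W^\circ}$. So $E(W^\circ,(h,J))=\cut(W,J')$, where $J'_{ij}=J_{ij}+(h_i+h_j)/(2e)$. Therefore $\cut(U,\cdot)=\cut(W,\cdot)$ if and only if $U^\circ\equiv W^\circ$.
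\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
Let a graphon $U$ be a completely positive extension of $C$, and view both as integral operators. For bounded $\varphi$ and $\psi$, equation \eqref{eq:cp} and $p_*\mu=\nu_C$ give
\[
\int U(u,v)\varphi(u)\psi(p(v))\dd\nu_U^{\otimes2}=\EXP\int\varphi(u)\,(C\psi)(p(u))\dd\mu(u)=\int\varphi\cdot\bigl((C\psi)\circ p\bigr)\dd\nu_U\;.
\]
Thus $U(\psi\circ p)=(C\psi)\circ p$. Integrating out leaves one by one, we get $t(\Gamma,U)=t(\Gamma,C)$ for each forest $\Gamma$.

Conversely, suppose that $\Gamma$ has $k$ components. Its density is $2^{-e(\Gamma)}$ in the constant $\frac12$, and it is $2^{k-v(\Gamma)}$ in the two cliques of Example~\ref{ex:constant}. These graphons have the same free energies, and the two numbers agree only if $\Gamma$ is a forest.
\end{proof}

\section{Relating interactions of range two and action convergence}

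Let $G_1,G_2,\ldots$ be graphs whose orders tend to infinity. Let $D_n>0$ be at least the maximum degree of $G_n$, and let $A_n$ be the adjacency matrix of $G_n$ divided by $D_n$. Such a matrix $A$ is symmetric and nonnegative, with row sums at most~$1$. We write $\avg$ for the average over the vertex set $V$, and we normalize norms and inner products of functions on $V$ accordingly.

A \emph{model of range two} consists of $h\in\mathbb R^q$ and two symmetric $q\times q$ matrices $J,J'$. Its \emph{ground state energy} on $A$ is
\begin{equation}\label{eq:range2}
\max_{\sigma\colon V\to[q]}\frac1{|V|}\left(\sum_vh_{\sigma(v)}+\sum_{u,v}A_{uv}J_{\sigma(u)\sigma(v)}+\sum_{u,v}(A^2)_{uv}J'_{\sigma(u)\sigma(v)}\right).
\end{equation}
The sizes of the colour classes are not restricted.

The \emph{$k$-profile} $\mathcal P_k(A)$ is the set of laws of $(f(v),Af(v))$ for a uniformly random vertex $v$, where $f$ ranges over maps $V\to[-1,1]^k$. It is a compact set of probability measures on $[-1,1]^{2k}$. The sequence $(A_n)$ is \emph{action convergent} if $\mathcal P_k(A_n)$ converges in the Hausdorff metric for each $k$, the space of measures carrying any metric for the weak* topology. Backhausz and Szegedy \cite[Sections 8 and 9]{BS} proved that for $D_n=|V(G_n)|$ this is equivalent to cut distance convergence of $(G_n)$, and that for constant $D_n$ it is equivalent to the local-global convergence of \cite{HLS}.

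We say that the sequence \emph{has no sparse cuts} if for each $\alpha>0$ there is $\delta>0$ such that, for all large $n$,
\[
\langle\mathbf 1_S,A_n\mathbf 1_{V\setminus S}\rangle\ge\delta\quad\text{whenever}\quad\alpha\le|S|/|V|\le1-\alpha\;.
\]
Examples are $D_n$-regular graphs with a uniform spectral gap, whatever their degrees. Further examples are graphs with minimum degree at least $(\frac12+c)|V|$ for a fixed $c>0$, with $D_n=|V|$.

\begin{thm}\label{thm:range2}
Suppose that the sequence $A_1,A_2,\ldots$ has no sparse cuts. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{it:gse} the ground state energies of all models of range two converge,
\item\label{it:action} the sequence is action convergent.
\end{enumerate}
\end{thm}

The main idea is to certify the average of a function locally, by an approximate solution of the Poisson equation. Let $L=\operatorname{diag}(A\mathbf 1)-A$ be the Laplacian.

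\begin{lem}\label{lem:poisson}
Suppose that the sequence has no sparse cuts, and let $\varepsilon>0$. There is $B>0$ such that, for all large $n$ and each $\psi\colon V(G_n)\to[-1,1]$, some $w\colon V(G_n)\to[-B,B]$ satisfies $\|\psi-\avg\psi-L_nw\|_2\le\varepsilon$.
\end{lem}

\begin{proof}
The matrix $P=I-\frac12L$ is symmetric and stochastic, and its spectrum lies in $[0,1]$. For an integer $r$, put $\varphi=P^r\psi$ and $w=\frac12\sum_{j<r}P^j\psi$. Then $|w|\le r/2$, $|\varphi|\le1$, $\avg\varphi=\avg\psi$ and $\psi-Lw=\varphi$. So it suffices to make the variance of $\varphi$ at most $\varepsilon^2$. By the spectral theorem,
\[
\langle\varphi,L\varphi\rangle\le\max_{0\le t\le1}2(1-t)t^{2r}\le\frac1r\;.
\]
Take $\delta$ for $\alpha=\varepsilon^2/8$. Let $S_t=\{\varphi>t\}$, let $s_t=|S_t|/|V|$, and let $\ell$ be the measure of the set of those $t\in[-1,1]$ for which $\alpha\le s_t\le1-\alpha$. For large $n$, the Cauchy--Schwarz inequality gives
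\[
2\delta\ell\le2\int_{-1}^1\langle\mathbf 1_{S_t},A\mathbf 1_{V\setminus S_t}\rangle\dd t=\frac1{|V|}\sum_{u,v}A_{uv}|\varphi(u)-\varphi(v)|\le\sqrt{2\langle\varphi,L\varphi\rangle}\le\sqrt{2/r}\;.
\]
For independent uniform vertices $u,v$, the variance of $\varphi$ is at most
\[
\EXP|\varphi(u)-\varphi(v)|=2\int_{-1}^1s_t(1-s_t)\dd t\le4\alpha+\frac\ell2\;.
\]
This is at most $\varepsilon^2$ if $r$ is large in terms of $\varepsilon$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range2}]
For a continuous function $\theta$ on $[-1,1]^{2k}$ write
\[
m_\theta(A)=\max_{f\colon V\to[-1,1]^k}\avg\theta(f,Af)=\max_{\mu\in\mathcal P_k(A)}\int\theta\dd\mu\;.
\]

\ref{it:action}$\Rightarrow$\ref{it:gse}. Encode the colour $i$ by the basis vector $e_i\in\mathbb R^q$. Then the expression maximized in \eqref{eq:range2} is $\avg\theta_0(f,Af)$, where $\theta_0(a,b)=\langle h,a\rangle+\langle a,Jb\rangle+\langle b,J'b\rangle$. Let $\Lambda$ be a Lipschitz constant of $\theta_0$ on $[-1,1]^{2q}$ for the $\ell^1$-norm. The matrix $A$ is a contraction in $L^1$. So rounding the values of an arbitrary $f$ to nearest basis vectors changes $\avg\theta_0(f,Af)$ by at most $2\Lambda\avg\min_i\|f-e_i\|_1$. Hence the ground state energy equals $m_\theta(A)$ for $\theta(a,b)=\theta_0(a,b)-2\Lambda\min_i\|a-e_i\|_1$. This quantity is continuous in $\mathcal P_q(A)$.

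\ref{it:gse}$\Rightarrow$\ref{it:action}. We first deal with linear functionals of the profile.

\begin{claim*}
The sequence $m_\theta(A_n)$ converges for each $k$ and each continuous $\theta$.
\end{claim*}

\begin{proof}
By uniform approximation, we may assume that $\theta$ is $\Lambda$-Lipschitz for the Euclidean norm. For $\lambda>0$ put
\[
m_{\theta,\lambda}(A)=\max_{f,g\colon V\to[-1,1]^k}\left\{\avg\theta(f,g)-\lambda\|Af-g\|_2^2\right\}.
\]
Since $\Lambda t-\lambda t^2\le\Lambda^2/(4\lambda)$, we have $m_\theta\le m_{\theta,\lambda}\le m_\theta+\Lambda^2/(4\lambda)$. Expanding the square shows that $m_{\theta,\lambda}$ has the form \eqref{eq:range2}, with colours $(a,b)\in[-1,1]^{2k}$ and
\[
h=\theta(a,b)-\lambda|b|^2,\qquad J=\lambda\bigl(\langle a,b'\rangle+\langle b,a'\rangle\bigr),\qquad J'=-\lambda\langle a,a'\rangle\;.
\]
The row sums of $A$ and $A^2$ are at most $1$. So restricting the colours to a fine finite grid causes an error which is small uniformly in $A$. Thus $m_\theta$ is a uniform limit of ground state energies of range two.
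\end{proof}

Fix $k$. Let $\varphi_1,\varphi_2,\ldots$ be uniformly dense among the continuous functions $[-1,1]^{2k}\to[-\frac12,\frac12]$. We use the metric $\rho(\mu,\mu')=\sum_j2^{-j}\left|\int\varphi_j\dd(\mu-\mu')\right|$. Fix a probability measure $\mu_0$ and $s\in\mathbb N$. Put $c_j=\int\varphi_j\dd\mu_0$ and
\[
d_n=\min_{f}\sum_{j\le s}2^{-j}\bigl|\avg\varphi_j(f,A_nf)-c_j\bigr|\;.
\]
Given $\varepsilon>0$, take $B$ from Lemma~\ref{lem:poisson}, and put
\[
d_n'=\min_{f,w_1,\ldots,w_s}\avg\sum_{j\le s}2^{-j}\bigl|\varphi_j(f,A_nf)-c_j-(A_n\mathbf 1)w_j+A_nw_j\bigr|\;,
\]
where the functions $w_j$ take values in $[-B,B]$. The function $(A_n\mathbf 1)w_j-A_nw_j=L_nw_j$ has average zero, so $d_n\le d_n'$. Applying Lemma~\ref{lem:poisson} to $\psi=\varphi_j(f,A_nf)-c_j$ gives $d_n'\le d_n+\varepsilon$ for large $n$.

Introduce one more variable $g\colon V\to[-1,1]$. In the definition of $d_n'$, replace $A_n\mathbf 1$ by $A_ng$ and add the penalty $B\avg(1-g)$. The replacement changes the objective by at most $B\|A_n(\mathbf 1-g)\|_1\le B\avg(1-g)$, so the minimum is unchanged. Therefore $-d_n'=m_\theta(A_n)$, where $\theta$ is a fixed continuous function of the tuple $(f,w_1/B,\ldots,w_s/B,g)$ and of its image under $A_n$. By the claim, $d_n'$ converges. As $\varepsilon$ was arbitrary, $d_n$ converges.

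We have $|d_n-\rho(\mu_0,\mathcal P_k(A_n))|\le2^{-s}$, and $s$ was arbitrary. So the functions $\mu_0\mapsto\rho(\mu_0,\mathcal P_k(A_n))$ converge pointwise. They are $1$-Lipschitz on a compact space, so they converge uniformly. The uniform distance between two of them is the Hausdorff distance between the corresponding profiles. This proves \ref{it:action}.
\end{proof}

\begin{rem}
Neither ingredient of Theorem~\ref{thm:range2} can be omitted. A graph and the union of two copies of it, normalized by the same $D$, have the same energies \eqref{eq:range2}. So some connectivity is needed. Next, consider a sequence which approaches alternately the constant $\frac12$ and the graphon with values $\frac38,\frac58$ from Example~\ref{ex:constant}. It has no sparse cuts, and its energies with $J'=0$ converge, but it does not converge in the cut distance.

Convergence of free energies implies convergence of ground state energies, by scaling the model. So for bounded degree expanders, convergence of the free energies of range two implies local-global convergence. In comparison, right convergence of general bounded degree graphs does not imply even convergence of quotients \cite{BCG}.
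\end{rem}

\section{Properties of the space of right limits}

We now allow arbitrary graphs with at least one edge, and we put
\[
\ncut(G,J)=\frac1{2e(G)}\max_\sigma H_J(\sigma)\;.
\]
If a target $H$ has positive edge weights $e^{J_{ij}}$, then $\log\hom(G,H)=e(G)\,\ncut(G,J)+O(v(G))$. So when the average degree tends to infinity, these numbers govern the growth of homomorphism counts. Let $\mathcal R$ be the closure of the set of functions $\ncut(G,\cdot)$ under pointwise convergence on symmetric matrices of all sizes. These functions vanish at $0$ and are $1$-Lipschitz for the maximum norm, so $\mathcal R$ is compact and metrizable.

In this section all networks have vertex measure zero, and we write $\cut(X,J)=E(X,(0,J))$. Thus $X\equiv Y$ means that $\cut(X,\cdot)=\cut(Y,\cdot)$. For matrices $J$ and $J'$, let $J\boxplus J'$ have the entry $J_{ij}+J'_{i'j'}$ in position $((i,i'),(j,j'))$.

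\begin{thm}\label{thm:simplex}
Let $\Phi$ be a real function on symmetric matrices of all sizes. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{it:R} $\Phi\in\mathcal R$,
\item\label{it:net} $\Phi=\cut(X,\cdot)$ for a network $X$ whose edge measure is a probability measure,
\item\label{it:ax} $\Phi$ has the following three properties:
\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
\item\label{R1} on matrices of each size, $\Phi$ is convex and positively homogeneous, and $\Phi(J)\le\max_{i,j}J_{ij}$;
\item\label{R2} $\Phi(RJR^{\mathsf T})\le\Phi(J)$ for each rectangular matrix $R$ whose rows are probability vectors;
\item\label{R3} $\Phi(J\boxplus J')=\Phi(J)+\Phi(J')$.
\end{enumerate}
\end{enumerate}
Furthermore, $\mathcal R$ is affinely homeomorphic to the Poulsen simplex.
\end{thm}

The equivalence of \ref{it:R} and \ref{it:net} can also be deduced from \cite{KLS}. The last assertion has a relative in ergodic theory: Bowen and Tucker-Drob \cite{BT} proved that the stable weak equivalence classes of measure preserving actions of a countable group form a simplex.

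\begin{proof}[Proof of the equivalences]
Each function in \ref{it:net} clearly satisfies \ref{R1}. Composing a channel with $R$ gives \ref{R2}. Taking marginals of a channel, and conversely products of channels, gives \ref{R3}. Further, $\ncut(G,\cdot)=\cut(X,\cdot)$ if $\eta_X$ is uniform on the ordered pairs of adjacent vertices of $G$. Indeed, $G$ has no loops, so the value of a channel is the expected value of a colouring with independent colours. The three properties pass to limits. So \ref{it:R} implies \ref{it:ax}.

\ref{it:ax}$\Rightarrow$\ref{it:net}. By \ref{R2}, $\Phi$ does not depend on the names of the colours. For a finite set $Q$, let $K_Q$ be the set of symmetric $Q\times Q$ matrices $B$ such that $\langle B,J\rangle:=\sum_{i,j}B_{ij}J_{ij}\le\Phi(J)$ for all $J$. By \ref{R1}, $K_Q$ is a nonempty compact convex set of probability measures on $Q^2$, and $\Phi(J)=\max_{B\in K_Q}\langle B,J\rangle$. By \ref{R2}, each channel $Q\to Q'$ maps $K_Q$ into $K_{Q'}$.

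List the rational symmetric matrices as $J_1,J_2,\ldots$, where $J_i$ has size $q_i$. Put $Z_m=\prod_{i\le m}[q_i]$ and $Z=\prod_i[q_i]$. By \ref{R3}, some $B_m\in K_{Z_m}$ satisfies
\[
\langle B_m,J_1\boxplus\dots\boxplus J_m\rangle=\sum_{i\le m}\Phi(J_i)\;.
\]
The projection of $B_m$ to the $i$-th factor lies in $K_{[q_i]}$, so its value on $J_i$ is at most $\Phi(J_i)$. Hence this value equals $\Phi(J_i)$ for every $i\le m$.

Embed $Z_m$ in $Z$ by fixing the remaining coordinates, and let $\eta_X$ be an accumulation point of the measures $B_m$. The $i$-th projection shows that $\cut(X,J_i)\ge\Phi(J_i)$. On the other hand, the projection of $\eta_X$ to $Z_m^2$ lies in $K_{Z_m}$ for every $m$. Each Borel map $Z\to\Delta_q$ is an $L^1$-limit, for the marginal of $\eta_X$, of maps which depend on finitely many coordinates. So $\cut(X,J)\le\Phi(J)$ for all $J$. Both sides are continuous in $J$, and therefore they are equal.

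\ref{it:net}$\Rightarrow$\ref{it:R}. Take a refining sequence of finite partitions which generates the Borel sets, and let $X_m$ be the images of $X$ on the sets of cells. Martingale convergence gives $\cut(X_m,J)\to\cut(X,J)$. Mixing $X_m$ with a small multiple of the uniform measure, we see that
\begin{equation}\label{eq:dense}
\cut(X,\cdot)\text{ is a limit of functions }\cut(B,\cdot)\;,
\end{equation}
where $B$ ranges over symmetric matrices with strictly positive entries that sum to~$1$. Given such a $B$, take graphs $G_n$ converging to the step graphon with equal steps and values $B_{ij}$. Theorem~\ref{thm:BCLSV}\ref{it:cont} gives $\ncut(G_n,J)\to\cut(B,J)$.
\end{proof}

\begin{proof}[Proof of the last assertion]
By \ref{it:ax}, $\mathcal R$ is convex. By \ref{it:net}, it is a base of the cone of all functions $\cut(X,\cdot)$, and addition in this cone corresponds to disjoint union of networks. We use two classical results. A compact convex base of a cone with the Riesz refinement property is a Choquet simplex \cite[Section II.3]{Alfsen}. A metrizable Choquet simplex with more than one point and with dense extreme points is affinely homeomorphic to the Poulsen simplex \cite{LOS}.

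For the refinement property, suppose that $\Phi_1+\Phi_2=\Psi_1+\Psi_2$ in the cone. We must find $\Phi_{ij}$ in the cone with $\Phi_i=\Phi_{i1}+\Phi_{i2}$ and $\Psi_j=\Phi_{1j}+\Phi_{2j}$. Represent the two sums by networks $X=X_1\sqcup X_2$ on $Z=Z_1\sqcup Z_2$ and $Y=Y_1\sqcup Y_2$ on $Z'=Z_1'\sqcup Z_2'$. As $X\equiv Y$, the network $Y$ is a limit of convex combinations of images $T_*X$. Replace each $T$ by the channel $x\mapsto\delta_x\otimes T(x)$, and pass to an accumulation point. This gives $N\in K_{Z\times Z'}(X)$ whose two projections are $X$ and $Y$.

Neither $X$ nor $Y$ has edges between its two parts. So $N$ is a disjoint union of networks $N_{ij}$ on $Z_i\times Z_j'$. Put $\Phi_{ij}=\cut(N_{ij},\cdot)$. The projections give $\Phi_i\le\Phi_{i1}+\Phi_{i2}$ and $\Psi_j\le\Phi_{1j}+\Phi_{2j}$. Lemma~\ref{lem:basic}\ref{it:her} gives $\sum_{i,j}\Phi_{ij}\le\Phi_1+\Phi_2$. Hence all these inequalities are equalities.

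Bipartite graphs and cliques have different maximum cuts, so $\mathcal R$ has more than one point. By \eqref{eq:dense}, it remains to show that $\cut(B,\cdot)$ is extreme when all entries of $B$ are positive. Suppose that $B\equiv X_1\sqcup X_2$, with $X_i$ on $Z_i$. The channels from a finite set form a compact space, so $X_1\sqcup X_2=\int T_*B\dd P(T)$ for some probability measure $P$. There are no edges between $Z_1$ and $Z_2$, and thus
\[
\sum_{i,j}B_{ij}\,T(i,Z_1)\,T(j,Z_2)=0\quad\text{for almost all }T\;.
\]
So almost every $T$ maps all points into $Z_1$ or all points into $Z_2$. Let $\lambda$ be the probability of the first event. Then $\cut(X_1,\cdot)\le\lambda\cut(B,\cdot)$ and $\cut(X_2,\cdot)\le(1-\lambda)\cut(B,\cdot)$. The left-hand sides add up to $\cut(B,\cdot)$, so both are equalities. This proves extremality.
\end{proof}

\section{Conclusion}

Building on the envelopes of \cite{DGHRR}, we have identified the gap between the two parts of Theorem~\ref{thm:BCLSV}. The microcanonical free energies determine the envelope of a graphon. The ordinary ones determine its closed convex hull, and this hull is encoded by the core. In the absence of sparse cuts, interactions of range two close the gap at every density.

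Two questions are not settled here. Theorem~\ref{thm:core} provides least elements for all networks, but the explicit description by completely positive extensions relies on Lemma~\ref{lem:compact}, and we prove it only for kernels. We do not know what replaces it for singular edge measures. Also, for bounded degree graphs the free energy at positive temperature is not given by the mean-field formula \eqref{eq:F}. Our results do not classify the bounded degree sequences which have the same free energies.

\begin{thebibliography}{99}

\bibitem{Alfsen} E.~M. Alfsen. \emph{Compact convex sets and boundary integrals}. Springer, 1971.

\bibitem{BS} \'A.~Backhausz and B.~Szegedy. Action convergence of operators and graphs. \emph{Canad. J. Math.}, 74:72--121, 2022. arXiv:1811.00626.

\bibitem{Blackwell} D.~Blackwell. Equivalent comparisons of experiments. \emph{Ann. Math. Statist.}, 24:265--272, 1953.

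\bibitem{BCCZ} C.~Borgs, J.~T. Chayes, H.~Cohn, and Y.~Zhao. An $L^p$ theory of sparse graph convergence II: LD convergence, quotients and right convergence. \emph{Ann. Probab.}, 46:337--396, 2018.

\bibitem{BCG} C.~Borgs, J.~T. Chayes, and D.~Gamarnik. Convergent sequences of sparse graphs: a large deviations approach. \emph{Random Structures Algorithms}, 51:52--89, 2017.

\bibitem{BCL} C.~Borgs, J.~T. Chayes, and L.~Lov\'asz. Moments of two-variable functions and the uniqueness of graph limits. \emph{Geom. Funct. Anal.}, 19:1597--1619, 2010.

\bibitem{BCLSV1} C.~Borgs, J.~T. Chayes, L.~Lov\'asz, V.~T. S\'os, and K.~Vesztergombi. Convergent sequences of dense graphs I. Subgraph frequencies, metric properties and testing. \emph{Adv. Math.}, 219:1801--1851, 2008.

\bibitem{BCLSV2} C.~Borgs, J.~T. Chayes, L.~Lov\'asz, V.~T. S\'os, and K.~Vesztergombi. Convergent sequences of dense graphs II. Multiway cuts and statistical physics. \emph{Ann. of Math. (2)}, 176:151--219, 2012.

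\bibitem{BT} L.~Bowen and R.~Tucker-Drob. The space of stable weak equivalence classes of measure-preserving actions. \emph{Ergodic Theory Dynam. Systems}, 38:2508--2536, 2018.

\bibitem{CRZ} C.~Carbonnel, M.~Romero, and S.~\v{Z}ivn\'y. The complexity of general-valued CSPs seen from the other side. arXiv:1710.03148.

\bibitem{DGHRR} M.~Dole\v{z}al, J.~Greb\'ik, J.~Hladk\'y, I.~Rocha, and V.~Rozho\v{n}. Relating the cut distance and the weak* topology for graphons. \emph{J. Combin. Theory Ser. B}, 147:252--298, 2021. arXiv:1806.07368.

\bibitem{DK} M.~Dole\v{z}al and W.~Kubi\'s. Categorical approach to graph limits. arXiv:2412.00371.

\bibitem{HLS} H.~Hatami, L.~Lov\'asz, and B.~Szegedy. Limits of locally-globally convergent graph sequences. \emph{Geom. Funct. Anal.}, 24:269--296, 2014.

\bibitem{Janson} S.~Janson. \emph{Graphons, cut norm and distance, couplings and rearrangements}. NYJM Monographs 4, 2013.

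\bibitem{KLS} D.~Kunszenti-Kov\'acs, L.~Lov\'asz, and B.~Szegedy. Measures on the square as sparse graph limits. \emph{J. Combin. Theory Ser. B}, 138:1--40, 2019.

\bibitem{LRS} E.~Lehrer, D.~Rosenberg, and E.~Shmaya. Signaling and mediation in games with common interests. \emph{Games Econom. Behav.}, 68:670--682, 2010.

\bibitem{LOS} J.~Lindenstrauss, G.~Olsen, and Y.~Sternfeld. The Poulsen simplex. \emph{Ann. Inst. Fourier (Grenoble)}, 28:91--114, 1978.

\bibitem{LS} L.~Lov\'asz and B.~Szegedy. Limits of dense graph sequences. \emph{J. Combin. Theory Ser. B}, 96:933--957, 2006.

\bibitem{Phelps} R.~R. Phelps. \emph{Lectures on Choquet's theorem}. Lecture Notes in Mathematics 1757, Springer, second edition, 2001.

\end{thebibliography}

\end{document}
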